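\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\sgn}{sgn}

\title[Lucas binomial differences via complex zeros]{Schur positivity of Lucas binomial differences via complex zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We give a short proof of the theorem of Dai, Qiu, Wang and Zhang that settles Bergeron's conjecture on Lucas binomial differences, including its binomial lower bounds. The corresponding difference of Gaussian polynomials has no zero with $0<|q|\le4/9$. We deduce the bounds from this fact and the inequality of arithmetic and geometric means, treating all parameters at once.
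\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When $ad=bc$, the Gaussian polynomials $\qbinom{b+c}{b}_q$ and $\qbinom{a+d}{a}_q$ have the same degree. Bergeron asked whether the first dominates the second coefficientwise if $a$ is the least of the four parameters. Zanello \cite{Zan} treated $a\le3$, and Amdeberhan and Beck \cite{AB} proved the inequality at $q=1$.

There is a parallel question for Lucas binomial coefficients, which were studied through tilings by Sagan and Savage \cite{SS} and through factorization by Sagan and Tirrell \cite{ST}. We follow the notation of \cite{DQWZ}. Let $e_i[X]$ and $h_i[X]$ denote the \emph{elementary} and \emph{complete homogeneous symmetric functions} of an alphabet $X=x_1+x_2+\cdots$. The \emph{Lucas polynomials} start from $U_0[X]:=0$ and $U_1[X]:=1$ and satisfy
\begin{equation}\label{eq:U}
U_{n+1}[X]=e_1[X]U_n[X]+e_2[X]U_{n-1}[X]\qquad(n\ge1).
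\end{equation}
The \emph{Lucas binomial coefficients} are
\begin{equation}\label{eq:L}
L_{r,s}[X]:=\prod_{i=1}^r\frac{U_{s+i}[X]}{U_i[X]}=L_{s,r}[X]\qquad(r,s\ge0).
\end{equation}
They are polynomials in $e_1[X]$ and $e_2[X]$ (see Subsection~\ref{sec:lucas}). Call a symmetric function \emph{Schur positive} if it is a sum of Schur functions. For the two-letter alphabet $q+t$, Bergeron made the following prediction.

\begin{conjecture}[{\cite[Conjecture~10.1]{Ber}}]\label{conj:bergeron}
If positive integers $a\le b$ and $c\le d$ satisfy $ad=bc$, then one of $\pm(L_{b,c}[q+t]-L_{a,d}[q+t])$ is Schur positive.
\end{conjecture}

Dai, Qiu, Wang and Zhang settled the conjecture in the sharper form below. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem~1.2]{DQWZ}}]\label{thm:main}
Suppose that positive integers $a\le b\le c\le d$ satisfy $ad=bc=2M+\delta$, where $\delta\in\{0,1\}$. For $a=b$, the polynomials $L_{b,c}[X]$ and $L_{a,d}[X]$ coincide. For $a<b$, there are integers $C_{a+1},\ldots,C_M$ with
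\[
C_{a+1}=1,\qquad C_j\ge\binom{M-a-1}{j-a-1}\quad(a+1\le j\le M),
\]
such that every alphabet $X$ satisfies
\begin{equation}\label{eq:main}
(-1)^{a+1}(L_{b,c}[X]-L_{a,d}[X])=\sum_{j=a+1}^MC_j\,e_1[X]^\delta h_2[X]^{M-j}e_2[X]^j.
\end{equation}
Consequently, the left side of \eqref{eq:main} is Schur positive.
\end{theorem}

Reordering the parameters gives Conjecture~\ref{conj:bergeron} with an explicit sign. Here $\N$ is the set of nonnegative integers.

\begin{corollary}[{\cite[Corollary~1.3]{DQWZ}}]\label{cor:bergeron}
Take $a,b,c,d$ as in Conjecture~\ref{conj:bergeron}, and put $\Delta[X]:=L_{b,c}[X]-L_{a,d}[X]$. If $a\in\{b,c\}$, then $\Delta[X]=0$. Otherwise, with $\varepsilon:=\sgn(c-a)(-1)^{\min(a,c)+1}$,
\[
\varepsilon\Delta[X]\in\N[e_1[X],e_2[X],h_2[X]].
\]
In the latter case, if $X$ has two or more letters, then $\Delta[X]\ne0$ and $-\varepsilon\Delta[X]$ is not Schur positive.
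\end{corollary}

The only earlier proof that we know is the one in \cite{DQWZ}. It extracts each $C_j$ by Lagrange inversion and controls an auxiliary series by means of Lyndon words. It then checks a numerical inequality in eight cases for $a\ge2$, and uses the O'Hara--Zeilberger identity for $a=1$. Our proof needs none of these steps. We factor $\sum_jC_jw^{M-j}$ over $\C$ and show, with one geometric series, that its zeros lie in the disc $|w+3|<2.7$. This disc is contained in the left half-plane, which already gives Schur positivity. The binomial bounds follow once the sum of the zeros is taken into account.

Three ideas come from \cite[Section~3.1]{DQWZ}: passing to the Gaussian difference, singling out the factor $1-q^{a+1}$, and bounding the remaining factors by geometric series. Our contribution is to apply them to zeros rather than to coefficients. The other tools are classical. Pairing a zero with its reciprocal is how Br\"and\'en \cite{Bra} and Gal \cite{Gal} deduce $\gamma$-positivity from real-rootedness; see Ding and Zhu \cite{DZ} for a relative involving half-planes. Pairing a zero with its conjugate is the usual proof of Stodola's observation that a monic real polynomial with all zeros in the open left half-plane has positive coefficients.

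Section~\ref{sec:prelim} collects the Lucas identities and the two inequalities that we need. Section~\ref{sec:diff} locates the zeros and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:bergeron}. The further results of \cite{DQWZ}, on unequal degrees and on multinomial coefficients, are not treated here.

\section{Preliminaries}\label{sec:prelim}

Subsection~\ref{sec:lucas} relates Lucas binomial coefficients to Gaussian polynomials. Subsection~\ref{sec:estimates} bounds the coefficients of a polynomial from below in terms of its zeros.

\subsection{Lucas and Gaussian polynomials}\label{sec:lucas}

From now on we omit $[X]$ and work in the polynomial ring $\Z[e_1,e_2]$, graded by $\deg e_i=i$, with $h_2=e_1^2-e_2$. An identity in this ring holds for every alphabet. All elements of $\N[e_1,e_2,h_2]$ are Schur positive, because a Schur function times $e_k$ or $h_k$ is a sum of Schur functions (the Pieri rule \cite[Section~I.5]{Mac}).

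For $r\ge1$ and $s\ge0$ we have $U_{r+s}=U_rU_{s+1}+e_2U_{r-1}U_s$, since the two sides agree at $s=0,1$ and satisfy \eqref{eq:U} as sequences in $s$. With \eqref{eq:L}, this gives the known recurrence \cite{SS}
\[
L_{r,s}=U_{s+1}L_{r-1,s}+e_2U_{r-1}L_{r,s-1}\quad(r,s\ge1),\qquad L_{r,0}=L_{0,s}=1.
\]
By induction, $L_{r,s}$ lies in $\Z[e_1,e_2]$ and is homogeneous of degree $rs$.

As in \cite{ST}, consider the substitution
\begin{equation}\label{eq:subst}
e_1\mapsto1+q,\qquad e_2\mapsto-q,\qquad\text{under which}\quad h_2\mapsto1+3q+q^2.
\end{equation}
By \eqref{eq:U}, it sends $U_n$ to $(1-q^n)/(1-q)$. It therefore sends $L_{r,s}$ to the \emph{Gaussian polynomial}
\begin{equation}\label{eq:G}
G_{r,s}(q):=\qbinom{r+s}{r}_q=\prod_{i=1}^r\frac{1-q^{s+i}}{1-q^i}.
\end{equation}
For $r,s\ge1$, this product equals $1+q+O(q^2)$ and has no zero with $|q|<1$.

\subsection{Coefficient estimates}\label{sec:estimates}

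We begin with an inequality for real numbers.

\begin{lemma}\label{lem:product}
If $y_1,\ldots,y_n\in[-2.7,\,2.7]$ and $\sum_iy_i\ge-2$, then $\prod_i(3+y_i)\ge1$.
\end{lemma}

\begin{proof}
If two of the $y_i$ lie in the interior of the interval, move them apart, keeping their sum fixed, until one reaches an endpoint. This does not increase the product, so we may assume that $y_2,\ldots,y_n\in\{\pm2.7\}$. Deleting a pair $2.7,-2.7$ preserves the sum and divides the product by $5.7\cdot0.3>1$. Hence we may also assume that $y_2=\cdots=y_n$.

If $n=1$, the product is $3+y_1\ge1$. If $n\ge2$ and $y_2=2.7$, it is at least $0.3\cdot5.7>1$. If $n\ge2$ and $y_2=-2.7$, then $2.7\ge y_1\ge2.7(n-1)-2$. This forces $n=2$ and $y_1\ge0.7$, so the product is at least $3.7\cdot0.3>1$.
\end{proof}

Write $[w^k]P(w)$ for the coefficient of $w^k$ in a polynomial $P(w)$.

\begin{lemma}\label{lem:coeff}
Let $P(w)=\prod_{i=1}^n(w+3+\theta_i)$ have real coefficients, where $\theta_i\in\C$. If $|\theta_i|\le2.7$ for all $i$ and $\sum_i\theta_i\ge-2$, then
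\[
[w^{n-k}]P(w)\ge\binom nk\qquad(0\le k\le n).
\]
\end{lemma}

\begin{proof}
The case $n=0$ is trivial, so let $n\ge1$. The numbers $u_i:=3+\operatorname{Re}\theta_i$ are positive, and $u_1\cdots u_n\ge1$ by Lemma~\ref{lem:product}. A real $\theta_i$ contributes the factor $w+u_i$ to $P(w)$. The others come in conjugate pairs, each contributing a factor $(w+u_i)^2+(\operatorname{Im}\theta_i)^2$. Since every $u_i$ is positive, dropping the terms $(\operatorname{Im}\theta_i)^2$ increases no coefficient of the product. Thus
\[
[w^{n-k}]P(w)\ge\sum_{\substack{S\subseteq\{1,\ldots,n\}\\|S|=k}}\ \prod_{i\in S}u_i\ge\binom nk(u_1\cdots u_n)^{k/n}\ge\binom nk.
\]
The middle step is the inequality of arithmetic and geometric means, since each index belongs to a fraction $k/n$ of the sets $S$.
\end{proof}

\section{Lucas binomial differences}\label{sec:diff}

In Subsection~\ref{sec:zeros} we study the Gaussian difference near $q=0$. In Subsection~\ref{sec:proof} we use the result to verify the two hypotheses of Lemma~\ref{lem:coeff}.

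\subsection{Zeros of the Gaussian difference}\label{sec:zeros}

\begin{lemma}\label{lem:zeros}
For positive integers $a<b\le c\le d$, put $m:=a+1$ and $D(q):=G_{b,c}(q)-G_{a,d}(q)$. Then
\begin{enumerate}
\item[(a)] $D(q)=q^m+\gamma q^{m+1}+O(q^{m+2})$ with $\gamma\le2$;
\item[(b)] $D(q)\ne0$ for all $q\in\C$ with $0<|q|\le4/9$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:G},
\[
\frac{G_{b,c}(q)}{G_{a,d}(q)}=\frac{\prod_{i=c+1}^{c+b}(1-q^i)}{\prod_{i=a+1}^{b}(1-q^i)\,\prod_{i=d+1}^{d+a}(1-q^i)}.
\]
The two ranges in the denominator are disjoint, because $b\le d$. The first of them begins at $m$, and every other index in the fraction exceeds $m$. So the fraction equals $Q(q)/(1-q^m)$ for a finite product
\[
Q(q)=\prod_{i>m}(1-q^i)^{\eta_i},\qquad\eta_i\in\{-1,0,1\}.
\]
It follows that
\begin{equation}\label{eq:D}
D(q)=\frac{G_{a,d}(q)}{1-q^m}\cdot\bigl(q^m+Q(q)-1\bigr).
\end{equation}
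Since $m\ge2$, the first factor is $1+q+O(q^2)$. The second is $q^m-\eta_{m+1}q^{m+1}+O(q^{m+2})$. This proves (a), with $\gamma=1-\eta_{m+1}$.

For (b), let $\rho:=|q|$, so that $\rho/(1-\rho)\le4/5$ and $0<\rho^m<1/4$. Then
\[
\sigma:=\sum_{i>m}\rho^i\le\frac45\,\rho^m<\frac15.
\]
The Taylor coefficients of $(1-q^i)^{\eta_i}$ are bounded in absolute value by those of $(1-q^i)^{-1}$. Together with the inequality $\prod_{i>m}(1-\rho^i)\ge1-\sigma$, this gives
\[
|Q(q)-1|\le\prod_{i>m}\frac1{1-\rho^i}-1\le\frac{\sigma}{1-\sigma}<\frac54\,\sigma\le|q^m|.
\]
Hence the second factor in \eqref{eq:D} is nonzero. The first is nonzero because $|q|<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to factor the Lucas difference and apply the substitution \eqref{eq:subst} to each factor.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equality $a=b$ forces $c=d$, which settles that case. Assume $a<b$, and take $m$, $D(q)$ and $\gamma$ from Lemma~\ref{lem:zeros}. The polynomial $F:=(-1)^m(L_{b,c}-L_{a,d})$ is homogeneous of degree $2M+\delta$. Replacing $e_1^2$ by $h_2+e_2$, we can write
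\[
F=\sum_{j=0}^MC_j\,e_1^\delta h_2^{M-j}e_2^j\qquad\text{with }C_j\in\Z.
\]
Under \eqref{eq:subst}, the left side becomes $(-1)^mD(q)=(-q)^m+O(q^{m+1})$, and the $j$th summand becomes $C_j(-q)^j(1+O(q))$. Comparing lowest terms shows that $m\le M$, that $C_j=0$ for $j<m$, and that $C_m=1$. This gives \eqref{eq:main}.

The polynomial $P(w):=\sum_{j=m}^MC_jw^{M-j}$ is therefore monic of degree $n:=M-m$. Write $P(w)=\prod_{i=1}^n(w+3+\theta_i)$ with $\theta_i\in\C$, so that
\[
F=e_1^\delta e_2^m\prod_{i=1}^n\bigl(h_2+(3+\theta_i)e_2\bigr).
\]
Applying \eqref{eq:subst} once more, we obtain
\begin{equation}\label{eq:factor}
D(q)=q^m(1+q)^\delta\prod_{i=1}^n(1-\theta_iq+q^2).
\end{equation}
The coefficient of $q^{m+1}$ in \eqref{eq:factor} is $\delta-\sum_i\theta_i$, so Lemma~\ref{lem:zeros}(a) gives
\[
\sum_{i=1}^n\theta_i=\delta-\gamma\ge-2.
\]
The two zeros of $1-\theta_iq+q^2$ have product $1$. Call them $z$ and $z^{-1}$, with $0<|z|\le1$. Then $D(z)=0$, so $|z|>4/9$ by Lemma~\ref{lem:zeros}(b). Since $\rho+\rho^{-1}$ decreases on $(0,1]$,
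\[
|\theta_i|=|z+z^{-1}|\le|z|+|z|^{-1}<\frac49+\frac94<2.7.
\]
Lemma~\ref{lem:coeff} now yields $C_{m+k}\ge\binom nk$ for $0\le k\le n$, which is the required bound. In particular, $F$ lies in $\N[e_1,e_2,h_2]$ and is Schur positive.
\end{proof}

\begin{example}
For $(a,b,c,d)=(2,4,4,8)$ we have $m=3$, $n=5$ and
\[
D(q)=q^3(1+2q+2q^2+3q^3+3q^4+3q^5+3q^6+3q^7+2q^8+2q^9+q^{10}).
\]
The $\theta_i$ are the zeros of $g(\theta)=\theta^5+2\theta^4-3\theta^3-5\theta^2+2\theta+1$, and their sum is exactly $-2$. From $P(w)=-g(-w-3)$ we get
\[
(C_3,\ldots,C_8)=(1,13,63,140,140,50).
\]
Since $g(-2)=1$, some real $\theta_i$ has $3+\theta_i<1$. Thus $P(w)$ cannot be compared with $(w+1)^n$ one factor at a time, which is why Lemma~\ref{lem:coeff} averages over the factors.
\end{example}

The corollary follows by the symmetry argument of \cite{DQWZ}, which we include for completeness.

\begin{proof}[Proof of Corollary~\ref{cor:bergeron}]
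If $a\in\{b,c\}$, then $(b,c)$ is a rearrangement of $(a,d)$ and $\Delta=0$. Otherwise $a<b$ and $c<d$. When $a<c$, we have $b<d$ and apply Theorem~\ref{thm:main} to $(a,\min(b,c),\max(b,c),d)$. When $c<a$, we have $d<b$ and apply it to $(c,\min(a,d),\max(a,d),b)$. Either way, $\varepsilon\Delta$ is a nonempty sum of monomials in $e_1,e_2,h_2$, and so it is Schur positive. Its value is positive when two letters are set to $1$ and the rest to $0$, whereas every Schur function is nonnegative there. Hence, with two or more letters, $\Delta[X]\ne0$ and $-\varepsilon\Delta[X]$ is not Schur positive.
\end{proof}

\par\medskip\noindent\textbf{AI declaration.} This paper, including its proofs, was produced by Claude (Anthropic). It has not been checked in a proof assistant.

\end{document}
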